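\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\W}{\mathbb W}
\newcommand{\g}{\mathfrak g}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\bI}{\mathbf I}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bl}{\mathbf l}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}

\title[The semi-infinite Pl\"ucker presentation in type $C$]
{A short proof of the semi-infinite Pl\"ucker presentation in type $C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Makedonskyi found generators, quadratic relations and a monomial basis for the algebra of dual global Weyl modules of $\mathfrak{sp}_{2n}[t]$, and deduced a character formula. We give a short, self-contained proof of his theorem. Linear independence comes from one explicit triangular vector for each tableau. The proof uses no toric degeneration, no supersymmetric polynomials and no structure theorem on Weyl modules.
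\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The theorem}
Let $\Bbbk$ be an algebraically closed field of characteristic zero, and let $V=\Bbbk^{2n}$ have basis $e_1,\dots,e_{2n}$. Call the letters $2a-1$ and $2a$ \emph{partners}, and write $u^*$ for the partner of $u$. Give $V$ the symplectic form for which $\langle e_{2a-1},e_{2a}\rangle=1$ and non-partners are orthogonal. Let $G=Sp(V)$, with Lie algebra $\g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$. The vectors $e_{2a-1},e_{2a}$ have weights $\varepsilon_a,-\varepsilon_a$, and
$v_p=e_1\wedge e_3\wedge\dots\wedge e_{2p-1}$
is a highest vector of fundamental weight $\omega_p$.

For dominant $\lambda$, the global Weyl module $\W(\lambda)$ of \cite{CP} is the $\g[t]$-module generated by a vector $v_\lambda$ of $\mathfrak h$-weight $\lambda$, subject to $\mathfrak n_+[t]v_\lambda=0$ and $f_\alpha^{\langle\lambda,\alpha^\vee\rangle+1}v_\lambda=0$ for all positive roots $\alpha$. It is graded by the degree in $t$, and its graded pieces are finite-dimensional by the PBW theorem. The sum of graded duals
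\[
\W=\bigoplus_\lambda \W(\lambda)^*
\]
is a commutative algebra. Its product is dual to the maps $\W(\lambda+\mu)\to\W(\lambda)\otimes\W(\mu)$ given by $v_{\lambda+\mu}\mapsto v_\lambda\otimes v_\mu$.

A \emph{column} is a set $I=\{i_1<\dots<i_p\}\subset\{1,\dots,2n\}$ with $1\le p\le n$. It is \emph{allowed} if $i_a\ge 2a-1$ for all $a$, and \emph{forbidden} otherwise. Put $e_I=e_{i_1}\wedge\dots\wedge e_{i_p}$, and let $\wt I$ be the weight of $e_I$. The \emph{minor} $m_I^{(l)}\in\W(\omega_p)^*$ is the functional that applies the map $\W(\omega_p)\to(\Lambda^pV)[t]$, $v_{\omega_p}\mapsto v_p$, and takes the coefficient of $e_It^l$. Put $m_I(s)=\sum_{l\ge0}m_I^{(l)}s^l$, and extend this notation to sequences of letters so that it is alternating.

Given two distinct columns, name them $I,J$ so that
\begin{equation}\label{eq:pair}
|I|>|J|,\qquad\text{or}\qquad |I|=|J|\ \text{ and }\ \max(I\triangle J)\in J.
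\end{equation}
Write them side by side, aligned at the top, with entries increasing downwards. Their \emph{snake} starts at the bottom cell of $I$. From each cell it moves sideways if the neighbouring cell exists and has a strictly smaller entry. Otherwise it moves up, or stops if it is in the top row. Let $k(I,J)=k(J,I)$ be the number of sideways moves, and put $k(I,I)=0$. The snake has $|I|+k(I,J)$ cells, with distinct entries. The \emph{semi-infinite Pl\"ucker relations} are the coefficients of
\begin{equation}\label{eq:rel}
\sum_\sigma \sgn(\sigma)\,\frac{\partial^c m_{\sigma I}(s)}{\partial s^c}\,m_{\sigma J}(s)=0,
\qquad 0\le c<k(I,J).
\end{equation}
Here $\sigma$ permutes the entries of the snake cells and leaves the other cells alone. We take one $\sigma$ for each way of distributing the snake entries between the two columns, with $\sigma=1$ for the original distribution. A forbidden minor in \eqref{eq:rel} stands for its linear expression in allowed minors. This expression exists by Lemma~\ref{lem:forb} and is unique by (ii) below.

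\begin{thm}[Makedonskyi \cite{Ma}]
Fix any total order $\prec$ on the allowed columns.
\begin{enumerate}
\item[(i)] The algebra $\W$ is generated by the $m_I^{(l)}$ with $I$ allowed. The relations \eqref{eq:rel} with $I,J$ allowed are defining relations.
\item[(ii)] The \emph{standard monomials}
\[
\prod_{I\ \mathrm{allowed}} m_I^{(l_{1,I})}\cdots m_I^{(l_{r_I,I})},
\qquad r_I\ge0,\quad
\sum_{J\prec I}k(I,J)\,r_J\le l_{1,I}\le\dots\le l_{r_I,I},
\]
form a basis of $\W$.
\item[(iii)] With $(q)_r=(1-q)\cdots(1-q^r)$, we have
\[
\ch\W\Bigl(\sum_p\lambda_p\omega_p\Bigr)=\sum_{\mathbf r}
\frac{q^{\sum_{I\prec J}k(I,J)r_Ir_J}}{\prod_I(q)_{r_I}}\;e^{\sum_I r_I\wt I}.
\]
The sum is over families $\mathbf r=(r_I)_{I\ \mathrm{allowed}}$ of nonnegative integers with $\sum_{|I|=p}r_I=\lambda_p$ for all $p$.
\end{enumerate}
\end{thm}

In \cite{Ma} the letters $2a-1,2a$ are written $a,\bar a$.

\subsection*{Earlier work}
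Feigin and Makedonskyi \cite{FM} introduced the relations \eqref{eq:rel} and proved the type $A$ theorem, using the fusion product description of local Weyl modules \cite{CL}. For type $A$ Grassmannians there are other bases, coming from sagbi degenerations \cite{SS,FMP}. In type $C$, Ravinder \cite{Ra} gave a PBW-type basis of local Weyl modules and a different fermionic character formula.

The only earlier proof of the Theorem known to us is that of \cite{Ma}. Its main difficulty is linear independence. It degenerates $\W$ to the reduced arc ring of a toric variety, and analyses the dual of that ring by a nested induction with supersymmetric polynomials. This method was developed further in \cite{DFMM}. The proof in \cite{Ma} also quotes Kato's theorem that $\W(\lambda+\mu)\to\W(\lambda)\otimes\W(\mu)$ is injective \cite{Ka}, and the Peter--Weyl theorem for current groups \cite{FKM}.

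\subsection*{What is new}
The contribution of this paper is the proof, which simplifies \cite{Ma} in three ways.
\begin{itemize}
\item Linear independence follows from one explicit vector per tableau (Proposition~\ref{prop:vec}). This replaces the toric degeneration, the analysis of the defining ideal of $G[[t]]$, and the supersymmetric induction.
\item A single order, defined by formula \eqref{eq:score}, makes the relations, the forbidden minors and these vectors triangular.
\item Generation is deduced from the basis of the subalgebra of minors by a short localization argument. The theorems of \cite{Ka,FKM} are not used. Indeed, Kato's injectivity in type $C$ follows from (i).
\end{itemize}
Only textbook facts on algebraic groups, $\mathfrak{sl}_2$ and symmetric polynomials are assumed.

Several ingredients are borrowed. The verification of \eqref{eq:rel} and, apart from the order, the spanning argument follow \cite{FM}. The use of polynomials to describe dual spaces goes back to \cite{FS}. Lemma~\ref{lem:forb} is essentially due to De~Concini \cite{DC}. Creating letters one at a time is the Gelfand--Tsetlin strategy of \cite{CL,Ra}. The polynomial $H$ below is, up to a scalar, a product of factorial Schur polynomials, and we use it much as weight functions are used in \cite{RTV}. The localization argument is in the spirit of \cite{DP}.

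\section{The relations and their triangularity}

\subsection*{Minors as functions}
Let $\cO=\Bbbk[[t]]$. Let $U\subset G$ be the common stabilizer of $v_1,\dots,v_n$, which is the unipotent subgroup with Lie algebra $\mathfrak n_+$. Let $\cF$ be the algebra of right $U(\cO)$-invariant functions on $G(\cO)$ that are polynomials in the Taylor coefficients of the matrix entries.

Each $G(\cO/t^N)$ is a semidirect product of $G$ and a unipotent group. It is therefore connected, so $\cF$ is a domain. Since $G$ is simply connected, the finite-dimensional graded module $\W(\lambda)/\W(\lambda)_{\ge N}$ integrates to $G(\cO/t^N)$. Hence
\[
\xi\longmapsto\bigl(g\mapsto\xi(gv_\lambda)\bigr),\qquad \xi\in\W(\lambda)^*,
\]
defines an algebra homomorphism $\W\to\cF$. It is injective, because $v_\lambda$ is cyclic and different $\lambda$ give different weights under right translation by the torus. We regard $\W$ as a subalgebra of $\cF$. Then $m_I(s)$ is the $e_I$-coordinate of $g(s)v_{|I|}$, which is a minor of $g(s)$.

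\begin{lem}\label{lem:hold}
The relations \eqref{eq:rel} hold in $\W$.
\end{lem}

\begin{proof}
Put $p=|I|\ge|J|$ and $z_a=g(s)e_{2a-1}$. The $c$-th derivative of $z_1\wedge\dots\wedge z_p$ is a sum of wedge products, each with at most $c$ differentiated factors. Fix one of them. Its factors, together with $z_1,\dots,z_p$, span a space of dimension at most $p+c$ over $\Bbbk((s))$. Its contribution to \eqref{eq:rel} is an alternating multilinear function of $p+k(I,J)$ linear forms on this space, namely the coordinates indexed by the snake entries. So it vanishes when $c<k(I,J)$.
\end{proof}

\subsection*{The order}
We compare integer vectors lexicographically. For a column $I$ and $0\le u\le2n$, define its \emph{height} and \emph{profile} at $u$ by
\[
h_u(I)=\#\{i\in I: i\le u\},\qquad
\pi_u(I)=\bigl(h_u(I),h_{u+1}(I),\dots,h_{2n}(I)\bigr).
\]
Knowing $\pi_u(I)$ is the same as knowing $|I|$ and the entries of $I$ greater than $u$. The \emph{score} of $I$ is the concatenation
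\begin{equation}\label{eq:score}
w(I)=\bigl(w_{2n}(I),\dots,w_1(I)\bigr),\qquad
w_u(I)=\begin{cases}(1,-\pi_u(I))&\text{if }u\in I,\\ (0,\dots,0)&\text{if }u\notin I.\end{cases}
\end{equation}
The score of a tuple of columns is the sum of their scores. Its initial part $w_{>u}=(w_{2n},\dots,w_{u+1})$ depends only on the profiles at $u$, and the first coordinate of $w_u$ counts the occurrences of $u$. In particular, of two distinct columns $J,J'$ of equal length, the one containing $\max(J\triangle J')$ has the greater score.

\begin{lem}\label{lem:snake}
Let $I,J$ satisfy \eqref{eq:pair}.
\begin{enumerate}
\item[(a)] $k(I,J)$ is the number of letters $u$ such that, for $(X,Y)=(I,J)$ or $(J,I)$,
\[
u\in X\setminus Y,\qquad h_u(X)=h_u(Y),\qquad \pi_u(X)>\pi_u(Y).
\]
\item[(b)] If $\sigma\ne1$ in \eqref{eq:rel} and neither $\sigma I$ nor $\sigma J$ has a repeated entry, then $w(\sigma I)+w(\sigma J)>w(I)+w(J)$.
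\end{enumerate}
\end{lem}

\begin{proof}
Say that the column with the greater profile at $u$ \emph{leads} at $u$, and that $I$ leads in case of a tie. Let $X$ be the leader at $u$, let $Y$ be the other column, and put $a=h_u(X)\ge h_u(Y)$. Then
\begin{equation}\label{eq:strict}
u\in X\setminus Y\quad\Longrightarrow\quad\pi_u(X)>\pi_u(Y),
\end{equation}
since a tie would give $X=I$, $|I|=|J|$ and $\max(I\triangle J)=u\in I$, contrary to \eqref{eq:pair}.

The lead passes to $Y$ at $u-1$ exactly when $h_{u-1}(Y)>h_{u-1}(X)$, that is, when $h_u(Y)=a$ and $u\in X\setminus Y$. Equivalently, row $a$ contains $u$ in $X$ and a smaller entry in $Y$. This is the snake's rule for moving sideways. By descending induction on $u$, the first snake cell with entry at most $u$ is therefore the cell of $X$ in row $a$ (there is none if $a=0$). Thus sideways moves correspond to changes of leader, which with \eqref{eq:strict} proves (a). Moreover, a snake cell with entry $u$ lies in the leader at $u$.

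For (b), let $u$ be the largest snake entry that changes column. It moves from the leader $X$ to $Y$. We have $u\notin Y$, since a copy of $u$ in $Y$ would be off the snake and would create a repetition. The profiles at $u$, and hence $w_{>u}$, are unchanged. The component $w_u$ increases by $(0,\pi_u(X)-\pi_u(Y))$, which is positive by \eqref{eq:strict}.
\end{proof}

\begin{rem}
It matters that the score proceeds letter by letter. For $I=567$ and $J=348$, relation \eqref{eq:rel} contains the terms $m_{356}m_{478}$ and $m_{357}m_{468}$. In the row-by-row order as printed in \cite{Ma}, these lie on opposite sides of $m_Im_J$.
\end{rem}

\begin{lem}\label{lem:forb}
If $J$ is forbidden, then $m_J(s)$ is a $\Bbbk$-linear combination of series $m_{J'}(s)$ with $J'$ allowed, $|J'|=|J|$ and $w(J')>w(J)$.
\end{lem}

\begin{proof}
Put $p=|J|$. Let $C$ be contraction with the symplectic form, so that $Ce_I$ is the sum of the $e_{I\setminus\{2a-1,2a\}}$ over the pairs of partners in $I$. It commutes with $\g$ and kills $v_p$. Hence $\W(\omega_p)$ maps into $(\ker C)[t]$.

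The operator $C$ is injective on $\Lambda^h\Bbbk^{2b}$ for $h>b$. Indeed, exterior multiplication $L$ by $\sum_{a\le b}e_{2a-1}\wedge e_{2a}$ satisfies $[L,C]=h-b$ on this space. So $C$ is the lowering operator of an $\mathfrak{sl}_2$-triple, applied in positive weight.

Since $J$ is forbidden, $h_{2b}(J)>b$ for some $b$. Suppose that $J$ has the greatest score among the columns occurring in some $z\in\Lambda^pV$. Write $z=\sum_Az_A\wedge e_A$, where $A\subset\{2b+1,\dots,2n\}$ and $z_A\in\Lambda^{p-|A|}\Bbbk^{2b}$. For $A=\{j\in J:j>2b\}$ we have $z_A\ne0$, and $z_{A'}=0$ for all $A'\supsetneq A$ by maximality. So the $e_A$-component of $Cz$ is $Cz_A\ne0$.

Thus on $\ker C$ the $J$-th coordinate vanishes whenever all coordinates of greater score vanish. It is therefore a linear combination of them. Descending induction on the score finishes the proof.
\end{proof}

Let $Q$ be the commutative algebra with the generators and relations in (i), forbidden minors being defined in $Q$ by the expressions of Lemma~\ref{lem:forb}. Let $R\subset\W$ be the subalgebra generated by all minors. Lemmas~\ref{lem:hold} and~\ref{lem:forb} give a surjection $Q\to R$. We will show that the standard monomials span $Q$, that they are independent in $R$, and that $R=\W$.

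\section{The standard monomials span $Q$}

Fix $\lambda=\omega_{p_1}+\dots+\omega_{p_d}$ and put $P=\Bbbk[t_1,\dots,t_d]$. A \emph{tableau} is any tuple of columns $\bI=(I_1,\dots,I_d)$ with $|I_j|=p_j$. It is allowed if all its columns are. Let $\fS$ be the group of permutations of $\{1,\dots,d\}$ preserving $j\mapsto p_j$, and let $\fS_\bI$ be the stabilizer of $\bI$. Write
\[
m_\bI=m_{I_1}(t_1)\cdots m_{I_d}(t_d)=\sum_\bl m_\bI^{(\bl)}t^\bl .
\]
For allowed $\bI$, put
\[
\Delta_\bI=\prod_{(i,j):\,I_i\prec I_j}(t_j-t_i)^{k(I_i,I_j)},\qquad
P_\bI=\Delta_\bI\cdot P^{\fS_\bI}.
\]
Order the monomials of $P$ lexicographically, with $t_j$ more significant than $t_i$ if $I_i\prec I_j$, or if $I_i=I_j$ and $i<j$. In the leading monomial of $\Delta_\bI$, the exponent of $t_j$ is $\sum_{i:\,I_i\prec I_j}k(I_i,I_j)$. The leading monomials of $\fS_\bI$-invariants are the $t^\bl$ with $l_i\le l_j$ whenever $I_i=I_j$ and $i<j$. Consequently:
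\begin{equation}\label{eq:std}
\parbox{0.85\textwidth}{the standard monomials with multiset of columns $\{I_1,\dots,I_d\}$ are listed, once each, by the $m_\bI^{(\bl)}$ such that $t^\bl$ is the leading monomial of a nonzero element of $P_\bI$.}
\end{equation}

Let $\xi$ be a nonzero linear form on the part of $Q$ of multidegree $\lambda$ and some fixed $t$-degree, extended by zero to the other parts. Choose a tableau $\bI$ of greatest score such that the polynomial $\xi(m_\bI)\in P$ is nonzero. By Lemma~\ref{lem:forb}, $\bI$ is allowed. By commutativity, $\xi(m_\bI)$ is $\fS_\bI$-invariant.

Suppose that $(I_i,I_j)$ satisfies \eqref{eq:pair}. Multiply \eqref{eq:rel} for this pair by the other factors of $m_\bI$, and apply $\xi$. By Lemma~\ref{lem:snake}(b) and maximality, only the term $\sigma=1$ survives. Hence
\[
\frac{\partial^c\,\xi(m_\bI)}{\partial t_i^c}\Big|_{t_i=t_j}=0\qquad\text{for }0\le c<k(I_i,I_j).
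\]
So $\Delta_\bI$ divides $\xi(m_\bI)$. As $\Delta_\bI$ is $\fS_\bI$-invariant, $\xi(m_\bI)\in P_\bI$. By \eqref{eq:std}, the leading coefficient of $\xi(m_\bI)$ is the value of $\xi$ on a standard monomial. Thus no nonzero $\xi$ kills all standard monomials, and they span $Q$.

\section{The standard monomials are independent in $R$}

Let $T=P\otimes\Lambda^{p_1}V\otimes\dots\otimes\Lambda^{p_d}V$, with $P$-basis $e_\bI=e_{I_1}\otimes\dots\otimes e_{I_d}$. The element $X\otimes t^l\in\g[t]$ acts $P$-linearly on $T$ as $\sum_it_i^lX^{[i]}$, where $X^{[i]}$ is $X$ acting on the $i$-th exterior power. Let $M$ be the $\g[t]$-submodule generated by $v_\circ=v_{p_1}\otimes\dots\otimes v_{p_d}$, and let $PM$ be its $P$-span. By the definition of the product in $\W$, the functional $m_\bI^{(\bl)}$ applies the surjection $\W(\lambda)\to M$ and takes the coefficient of $t^\bl e_\bI$.

We use the following familiar fact twice.
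\begin{equation}\label{eq:sym}
\parbox{0.85\textwidth}{Let $\Gamma$ be the product of the symmetric groups of disjoint blocks of variables, and $\delta$ the product of the Vandermonde determinants of the blocks. If $\delta f$ is a polynomial, then so is $\sum_{\gamma\in\Gamma}\gamma f$.}
\end{equation}
Indeed, $\delta\sum_\gamma\gamma f$ is a polynomial alternating in each block, so it is divisible by $\delta$.

\begin{prop}\label{prop:vec}
Let $\bI$ be allowed, and let $D$ be the product of the $t_j-t_i$ over all $i<j$ with $p_i=p_j$ and $I_i\ne I_j$. Then $PM$ contains a vector of the form
\[
\tilde v=D\Delta_\bI\,e_\bI+\sum_{w(\bJ)<w(\bI)}c_\bJ\,e_\bJ,\qquad c_\bJ\in P.
\]
\end{prop}

\begin{proof}
We create the letters of $\bI$ in decreasing order. For $0\le u\le 2n$, obtain $\bI^u$ from $\bI$ by replacing, in each column, the entries that are at most $u$ by $1,3,5,\dots$. No entry increases, because $\bI$ is allowed. So $\bI^u$ and $\bI$ have the same profiles at $u$. We have $e_{\bI^{2n}}=v_\circ$ and $\bI^0=\bI$.

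Let $F_u$ be the product of the $t_j-t_i$ over the ordered pairs $(i,j)$ with
\[
u\in I_j\setminus I_i,\qquad h_u(I_j)=h_u(I_i),\qquad \pi_u(I_j)\ge\pi_u(I_i).
\]
As $u$ varies, a pair $\{i,j\}$ occurs $k(I_i,I_j)$ times with strict inequality, by Lemma~\ref{lem:snake}(a). It occurs with equality exactly when $p_i=p_j$, $I_i\ne I_j$ and $u=\max(I_i\triangle I_j)$. Hence $F_1\cdots F_{2n}=\pm D\Delta_\bI$.

Let $L_u$ be the $P$-span of the $e_\bJ$ with $w_{>u}(\bJ)<w_{>u}(\bI)$, so that $L_u\subset L_{u-1}$. For $1\le u\le2n$ we construct a $P$-linear operator $Y_u$ on $T$ that preserves $PM$ and satisfies
\begin{equation}\label{eq:step}
Y_uL_u\subset L_u,\qquad Y_u\,e_{\bI^u}\equiv F_u\,e_{\bI^{u-1}}\pmod{L_{u-1}}.
\end{equation}
Then $\tilde v=\pm Y_1\cdots Y_{2n}v_\circ$ is as required.

\smallskip
\emph{Definition of $Y_u$.}
Put
\[
a_j=h_u(I_j),\qquad \rho_j=\pi_u(I_j),\qquad S=\{j:\ u\in I_j,\ 2a_j-1<u\}.
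\]
One obtains $\bI^{u-1}$ from $\bI^u$ by replacing $2a_j-1$ with $u$ in each column $j\in S$. For this step only, renumber the tensor factors and their variables so that $\rho_1\le\dots\le\rho_d$, with the members of $S$ last among indices of equal profile. In particular $a_1\le\dots\le a_d$. Put $B_j=\{i<j:a_i=a_j\}$.

An allowed column with $2a_j-1=u$ must contain $u$. So, when $a_i=a_j$, we have $u\in I_j\setminus I_i$ if and only if $j\in S$ and $i\notin S$. Therefore
\[
F_u=\prod_{j\in S}\ \prod_{i\in B_j\setminus S}(t_j-t_i).
\]
Take new variables $x_j$ for $j\in S$. Let $\Gamma$ be the group of permutations of $S$ preserving $j\mapsto a_j$, acting on the $x_j$ only. Put
\[
K=\prod_{j\in S}\frac{\prod_{i\in B_j}(x_j-t_i)}{\prod_{i\in B_j\cap S}(x_j-x_i)},
\qquad
H=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\gamma K .
\]
By \eqref{eq:sym}, $H$ is a polynomial. For a map $\phi:S\to\{1,\dots,d\}$, let $H_\phi$ be its value at $x_j=t_{\phi(j)}$. For injective $\phi$, define $K_\phi$ in the same way. Note that $K_{\mathrm{id}}=F_u$.

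Let $E_{a,b}$ be the matrix unit sending $e_b$ to $e_a$. For $j\in S$, the algebra $\g$ contains a root vector $X_j=X_j'+X_j''$, where
\[
X_j'=E_{u,\,2a_j-1},\qquad
X_j''=\begin{cases}\pm E_{2a_j,\,u^*}&\text{if }2a_j<u,\\ 0&\text{if }2a_j=u.\end{cases}
\]
Obtain $Y_u$ from $H$ by replacing each monomial $\prod_{j\in S}x_j^{l_j}$ with the operator $\prod_{j\in S}(X_j\otimes t^{l_j})$, the factors being taken in a fixed order. (If $S$ is empty, $Y_u=1$.) Then $Y_u$ preserves $PM$, and
\[
Y_u=\sum_{\phi:S\to\{1,\dots,d\}}H_\phi\prod_{j\in S}X_j^{[\phi(j)]}.
\]

\smallskip
\emph{Proof of \eqref{eq:step}.}
Applying $X_j'$ to a column does not change $w_{>u}$. Applying $X_j''$ does not change it if $u^*=u-1$, and lowers it if $u^*=u+1$. Hence $Y_uL_u\subset L_u$.

The operators $X_j''$ do not create the letter $u$. So a term of $Y_ue_{\bI^u}$ that uses some $X_j''$ has fewer occurrences of $u$ than $\bI$, and lies in $L_{u-1}$. The remaining terms involve the vectors
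\[
e_\phi=\prod_{j\in S}(X_j')^{[\phi(j)]}\,e_{\bI^u}.
\]
Here $e_\phi=0$ unless $\phi$ is injective, since no column can contain $u$ twice. Also $e_{\phi\circ\gamma}=e_\phi$ for $\gamma\in\Gamma$, so the averaging in $H$ can be dropped:
\[
Y_u\,e_{\bI^u}\equiv\sum_{\phi\ \mathrm{injective}}H_\phi\,e_\phi
=\sum_{\phi\ \mathrm{injective}}K_\phi\,e_\phi\pmod{L_{u-1}}.
\]

Every nonzero term of the last sum has $\phi(j)\ge j$ for all $j\in S$. Indeed, suppose $\phi(j)<j$. If $a_{\phi(j)}=a_j$, then $\phi(j)\in B_j$, so $K_\phi=0$. If $a_{\phi(j)}<a_j$, then column $\phi(j)$ of $\bI^u$ does not contain $2a_j-1$, so $e_\phi=0$.

A nonzero term therefore has $\rho_{\phi(j)}\ge\rho_j$ for all $j\in S$. Its tableau $\bJ$ satisfies
\[
w_{>u}(\bJ)=w_{>u}(\bI),\qquad
w_u(\bJ)-w_u(\bI)=\sum_{j\in S}\bigl(0,\ \rho_j-\rho_{\phi(j)}\bigr).
\]
So the term lies in $L_{u-1}$ unless $\rho_{\phi(j)}=\rho_j$ for all $j\in S$. In that case our numbering gives $\phi(S)\subset S$, and then $\phi(j)\ge j$ forces $\phi=\mathrm{id}$. The term with $\phi=\mathrm{id}$ is $F_ue_{\bI^{u-1}}$.
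\end{proof}

\begin{cor}\label{cor:vec}
Let $\bI$ be allowed and $F\in P_\bI$. There is $v\in M$ whose $e_\bI$-coefficient is $F$, and in which every tableau that occurs either is a rearrangement of $\bI$ or has smaller score.
\end{cor}

\begin{proof}
Let $\fS$ act on $T$ by permuting the variables and the tensor factors simultaneously. This action commutes with $\g[t]$ and fixes $v_\circ$, so it fixes $M$ pointwise. The $p$-th simple coroot tensored with $t^l$ multiplies $v_\circ$ by $\sum_{j:\,p_j=p}t_j^l$. These power sums generate $P^\fS$, and $\g[t]$ acts $P$-linearly. Hence $P^\fS M=M$.

Write $F=f\Delta_\bI$ with $f\in P^{\fS_\bI}$, and write $\tilde v=\sum_\alpha f_\alpha z_\alpha$ with $f_\alpha\in P$ and $z_\alpha\in M$. Put
\[
v=\frac1{|\fS_\bI|}\sum_{\tau\in\fS}\tau\Bigl(\frac{f\tilde v}{D}\Bigr)
=\frac1{|\fS_\bI|}\sum_\alpha\Bigl(\sum_{\tau\in\fS}\tau\Bigl(\frac{ff_\alpha}{D}\Bigr)\Bigr)z_\alpha .
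\]
By \eqref{eq:sym}, the second expression lies in $P^\fS M=M$. Since $\fS$ preserves scores, the first expression shows that $v$ has the required coefficients.
\end{proof}

Suppose now that the standard monomials of multidegree $\lambda$ satisfy a nontrivial linear relation in $\W$. Among the multisets of columns that occur in it, choose one of least score and arrange it as a tableau $\bI$. Write the monomials with these columns as in \eqref{eq:std}, and let $t^\bl$ be least such that $m_\bI^{(\bl)}$ occurs. Choose $F\in P_\bI$ with leading monomial $t^\bl$, and evaluate the relation on the vector $v$ of Corollary~\ref{cor:vec}.

Monomials with other multisets of columns vanish on $v$, since their score is at least $w(\bI)$. The monomials $m_\bI^{(\bl')}$ with $t^{\bl'}>t^\bl$ vanish on $v$ by the choice of $F$. But $m_\bI^{(\bl)}(v)\ne0$, a contradiction.

Thus the standard monomials are independent in $R$. Since they span $Q$, the map $Q\to R$ is an isomorphism, and they form a basis of $R$.

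\section{The minors generate $\W$}

We have $R\subset\W\subset\cF$. We prove $\cF=R$ by induction on $n$. For $n=0$ both algebras are $\Bbbk$. Let $n\ge1$ and $f\in\cF$.

\smallskip
\emph{Step 1. If $u\in\{2n-1,2n\}$ and $x=m_{\{u\}}^{(0)}$, then $x^Nf\in R$ for large $N$.}

For $z\in\cO^{2n}$ with invertible $u$-th coordinate $z_u$, put $z'=\pm e_{u^*}/z_u$, with the sign chosen so that $\langle z,z'\rangle=1$. The matrix $\beta(z)$ with columns
\[
z,\quad z',\quad e_1-\langle z,e_1\rangle z',\quad\dots,\quad e_{2n-2}-\langle z,e_{2n-2}\rangle z'
\]
lies in $G(\cO)$. The Taylor coefficients of $\beta(z)^{\pm1}$ are polynomials in those of $z$ and in $1/z_u(0)$. Let $G'\cong Sp_{2n-2}$ be the subgroup fixing $e_1$ and $e_2$. For $g'\in G'(\cO)$ there is a finite expansion
\[
f(\beta(z)g')=\sum_i a_i(z)\,b_i(g'),
\]
where the $a_i$ are linearly independent functions, polynomial in the coefficients of $z$ and in $1/z_u(0)$, and the $b_i$ are polynomial in the coefficients of $g'$. By this independence, each $b_i$ is right invariant under $(U\cap G')(\cO)$. By induction, $b_i$ is a polynomial in the Taylor coefficients of the vectors
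$g'v_p=e_1\wedge g'(e_3\wedge\dots\wedge e_{2p-1})$.

Now let $g\in G(\cO)$ satisfy $x(g)\ne0$, and put $z=ge_1$. The Taylor coefficients of $z$ are minors of $g$, and $z_u(0)=x(g)$. The element $\beta(z)^{-1}g$ fixes $e_1$. Let $g'\in G'(\cO)$ be the map it induces on $e_1^\perp/\cO e_1$. Then
\[
g'v_p=\beta(z)^{-1}gv_p\qquad(1\le p\le n).
\]
This shows that $g\in\beta(z)g'U(\cO)$, so $f(g)=\sum_ia_i(z)b_i(g')$. It also expresses the coefficients of $g'v_p$ as polynomials in the minors of $g$ and $1/x(g)$. Hence, for large $N$, the function $x^{N-1}f$ agrees with some $r\in R$ wherever $x\ne0$. Then $x^Nf=xr$ everywhere, as claimed.

\smallskip
\emph{Step 2. We have $f\in R$.}

Put $x=m_{\{2n-1\}}^{(0)}$ and $y=m_{\{2n\}}^{(0)}$. For every column $J$ we have $k(J,\{2n-1\})=k(J,\{2n\})=0$. Indeed, the top entry of a column of length at least two is at most $2n-1$, and the snake of two columns of length one never moves sideways. So multiplying by $x$ or $y$, or removing such a factor, does not affect whether a monomial is standard. Since the standard monomials form a basis of $R$, the algebra $R$ is a free module over the polynomial ring $\Bbbk[x,y]$.

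By Step 1, $a=x^Nf$ and $b=y^Nf$ lie in $R$ for large $N$. From $y^Na=x^Nb$ and freeness we get $a\in x^NR$. As $\cF$ is a domain, $f\in R$.

\smallskip
Therefore $Q\cong R=\W=\cF$, which proves (i) and (ii). Finally, a standard monomial is a functional supported in weight $\sum_Ir_I\wt I$ and degree $\sum_{j,I}l_{j,I}$. The sequences $b\le l_1\le\dots\le l_r$ have generating function $q^{br}/(q)_r$. Taking $r=r_I$ and $b=\sum_{J\prec I}k(I,J)r_J$, multiplying over $I$ and summing over $\mathbf r$ gives (iii). \qed

\end{document}
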